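\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ent}{\mathscr{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Matroids and sparse paving matroids:\\ a power saving that is uniform in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,r)$ and $s(n,r)$ count the matroids and the sparse paving matroids of rank $r$ on $n$ labelled elements. Pendavingh and van der Pol proved that $\log s(n,r)\sim\log m(n,r)$ for each fixed $r\ge3$. We prove that $\log m(n,r)\le(1+n^{-c})\log s(n,r)$ for all large $n$ and all $4\le r\le n-4$, where $c>0$ is an absolute constant. The inequality fails for $r=3$ and $r=n-3$.

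For $r\le n/2$, the proof evaluates both logarithms with relative error $n^{-c}+r/n$. We also show that once $r$ is larger than a constant times $\log^2n$, the base-2 logarithm of $m(n,r)$ exceeds the Johnson bound $\binom nr/(n-r+1)$ by at most a stretched exponentially small fraction.
\end{abstract}

\maketitle

\section{Introduction}

The catalogue of small matroids compiled by Blackburn, Crapo and Higgs~\cite{BCH} is rich in paving matroids, and Crapo and Rota~\cite{CR} suggested that large matroids are mostly paving too. The precise conjecture, due to Mayhew, Newman, Welsh and Whittle~\cite{MNWW}, amounts to saying that almost all matroids are sparse paving. Much of the evidence for it is on a logarithmic scale.

Write $m(n,r)$, $p(n,r)$ and $s(n,r)$ for the numbers of matroids, paving matroids and sparse paving matroids of rank $r$ on $[n]$. We write $\log$ for the base-2 logarithm and $\ln$ for the natural one. The main theorem of Pendavingh and van der Pol in~\cite{PvdP17} is that
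\begin{equation}\label{eq:source}
 \log s(n,r)\sim\log p(n,r)\sim\log m(n,r)\qquad\text{for each fixed }r\ge3.
\end{equation}
Van der Hofstad, Pendavingh and van der Pol~\cite{HPP} showed that for fixed $r\ge4$ all three natural logarithms equal $\frac1r\binom n{r-1}(\ln n+1-r+o(1))$. Kwan, Sah and Sawhney~\cite{KSS} reached the same precision for $r=3$. Bennett and Frieze~\cite{BF} extended the estimate of~\cite{HPP} to $r=o(\sqrt{\log n}/\log\log n)$, and to $r=o(\log n)$ for sparse paving matroids. For fixed $r\ge4$, Lee~\cite{Lee} found the next term, $(1+o(1))n^{-1/r}\binom n{r-1}$. At the other end of the range, the equivalence in~\eqref{eq:source} holds for $r$ close to $n/2$ by~\cite{PvdP15}.

These results leave out most ranks, and the exponent $1/r$ in Lee's estimate tends to zero as $r$ grows. We prove~\eqref{eq:source} for all ranks from $3$ to $n-3$, and save a fixed power of $n$ except at the two endpoints.

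There are two competing ways to produce many sparse paving matroids. One is to choose circuit-hyperplanes by a random process. The other is to take all subsets of one large constant weight code. The first is better in small rank, and the second takes over when $r$ is of order $\log^2n$. Near that point an accurate upper bound has to deal with matroids that are built in one way in some places and in the other way elsewhere. We handle this by first revealing a polynomially small part of the matroid. That part is used to divide the $r$-sets into two classes, and each class is then encoded by its own rule.

\subsection{Results}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is an absolute constant $c>0$ such that for all sufficiently large $n$ and all $4\le r\le n-4$,
\[
 \log s(n,r)\le\log p(n,r)\le\log m(n,r)\le(1+n^{-c})\log s(n,r).
\]
\end{restatable}

Rank 3 has to be excluded. By~\cite{HPP,KSS}, $\log m(n,3)/\log s(n,3)=1+(\kappa+o(1))/\ln n$ with $\kappa=\frac{\sqrt3}2-1+\ln\frac{1+\sqrt3}2\approx0.178$. Together with duality and Theorem~\ref{thm:main}, this gives the exact rate at which~\eqref{eq:source} holds uniformly:
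\[
 \max_{3\le r\le n-3}\frac{\log m(n,r)}{\log s(n,r)}=1+\frac{\kappa+o(1)}{\ln n}.
\]

In small rank we prove Theorem~\ref{thm:main} by evaluating both sides. Let $\lambda=\lambda(n,r)$ be the unique positive solution of $(n-r+1)\e^{-r\lambda}=1-\e^{-\lambda}$, and put
\begin{equation}\label{eq:parameters}
 \rho=1-\e^{-\lambda},\qquad \beta=\lambda-\rho+\frac\rho r,\qquad \alpha=\max\left\{\beta,\frac{\ln2}r\right\}.
\end{equation}
The equation for $\lambda$ is the one suggested by the usual local independence heuristic for random hypergraph matchings; see~\cite[Section~1]{Lee}.

\begin{restatable}{theorem}{thmformula}\label{thm:formula}
There is an absolute constant $c>0$ such that for all sufficiently large $n$ and all $4\le r\le n/2$,
\[
 \left(1-\frac rn-n^{-c}\right)\alpha\binom n{r-1}\le\ln s(n,r)\le\ln m(n,r)\le(1+n^{-c})\,\alpha\binom n{r-1}.
\]
\end{restatable}

The two terms in the definition of $\alpha$ cross at $r\sim\ln^2n/(2\ln2)$, and the theorem includes the ranks at the crossing. For small fixed $r$ the estimate in~\cite{Lee} is more precise than Theorem~\ref{thm:formula}. For fixed $r>1/c$ it is less precise.

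In larger rank the upper bound can be made far more accurate.

\begin{restatable}{theorem}{thmjohnson}\label{thm:johnson}
For all sufficiently large $n$ and all $10^6\ln^2n\le r\le n/2$,
\[
 \log m(n,r)\le\left(1+\e^{-\min\{r^{1/2},\,n^{1/3}\}/100}\right)\frac1{n-r+1}\binom nr.
\]
In particular, $m(n,r)\le s(n+2,r)$ in this range.
\end{restatable}

The general upper bound in~\cite{PvdP17} has $\log(\e(n-r+1))$ in place of the first factor, and~\cite{BPvdP15} gives $1+o(1)$ in the middle rank. The factor cannot be less than $1$ when a Steiner system $S(r-1,r,n)$ exists.

\subsection{Remainder of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:reduction} reduces the upper bounds to a question about stable sets in the Johnson graph. In Section~\ref{sec:encoding} we describe an encoding of stable sets and prove Theorem~\ref{thm:johnson}. The encoding is completed in Section~\ref{sec:small}, which gives Theorem~\ref{thm:formula}. Section~\ref{sec:large} compares $m(n,r)$ and $s(n,r)$ directly in large rank and proves Theorem~\ref{thm:main}. Section~\ref{sec:closing} lists what remains open.

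\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large, and $4\le r\le n/2$ unless stated otherwise. All implied constants are absolute.

\subsection{Matroids and the Johnson graph}

We call the $r$-subsets of $[n]$ \emph{blocks} and the $(r-1)$-subsets \emph{faces}, and we write
\[
 N=\binom nr,\qquad F=\binom n{r-1},\qquad D=n-r+1,\qquad\text{so that}\quad \frac ND=\frac Fr.
\]
Two blocks are adjacent in the Johnson graph if they share a face. A stable set in this graph has at most $F/r$ members. The stable sets are exactly the sets of non-bases of the sparse paving matroids of rank $r$ \cite[Lemma~8]{BPvdP15}, so there are $s(n,r)$ of them. Graham and Sloane~\cite{GS} observed that the blocks with a given sum modulo $n$ form a stable set. Taking subsets of the largest such set gives
\begin{equation}\label{eq:GS}
 \log s(n,r)\ge\frac Nn\ge\left(1-\frac rn\right)\frac Fr.
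\end{equation}

\subsection{The parameters}

We have $r\lambda=\ln(D/\rho)\ge\ln D$. Hence $\lambda\ge1/r$ and $\rho\ge1/(2r)$, so
\begin{equation}\label{eq:lambda}
 0.99\ln n\le r\lambda\le\ln(2rD)\le2\ln n.
\end{equation}
The inequalities $\frac{2-\lambda}{2+\lambda}\le\e^{-\lambda}\le1-\lambda+\frac{\lambda^2}2$ give
\begin{equation}\label{eq:rho}
 \frac{\lambda^2}{2+\lambda}\le\lambda-\rho\le\frac{\lambda^2}2.
\end{equation}
It follows that $\beta\le3\ln^2n/r^2$, so $\alpha=(\ln2)/r$ when $r\ge5\ln^2n$. Also $\alpha r\le2\ln n$, because $\beta\le\lambda$. Finally,
\begin{equation}\label{eq:alpha}
 \alpha\binom{r+1}2\ge2.4\ln n.
\end{equation}
Indeed, if $\lambda\ge100$ then $\alpha\ge0.98\lambda$, and we use~\eqref{eq:lambda} and $r\ge4$. If $\lambda<100$, the left side is at least $(r\lambda)^2/204$.

For $0\le x\le1$ let
\[
 \psi(x)=-\int_0^1\ln(1-xt)\,dt.
\]
This function is continuous and increasing, with $\psi(0)=0$ and $\psi(x)\ge x/2$. Since $x\psi(x)=x+(1-x)\ln(1-x)$, differentiation shows that
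\begin{equation}\label{eq:max}
 \max_{0\le x\le1}x(\lambda-\psi(x))=\rho(\lambda-\psi(\rho))=\lambda-\rho.
\end{equation}

\subsection{Entropy}

Entropy $\Ent$, binary entropy $h$ and relative entropy $\KL$ are defined with natural logarithms. Gibbs' inequality says that $\Ent(X)\le\E[-\ln Q(X)]$ for every nonnegative function $Q$ of total mass at most $1$. If $\mathcal X$ is a random subset of a finite set $\Omega$ with weights $w$, then taking $Q(\mathcal X)$ proportional to $\prod_{U\in\mathcal X}\e^{-w(U)}$ gives
\begin{equation}\label{eq:family}
 \Ent(\mathcal X)\le\E\sum_{U\in\mathcal X}w(U)+\sum_{U\in\Omega}\e^{-w(U)}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $P,Q$ be distributions on a finite set, let $\varphi$ be a function with values in $[0,\mu]$, and let $0<\varepsilon\le1$. Then $\E_P\varphi\le(1+\varepsilon)\E_Q\varphi+\mu\,\KL(P\|Q)/\varepsilon$.
\end{lemma}
\begin{proof}
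Apply the variational inequality $\E_Pf\le\KL(P\|Q)+\ln\E_Q\e^f$ to $f=\varepsilon\varphi/\mu$, and use $\e^f\le1+(1+\varepsilon)f$.
\end{proof}

\section{A lower bound on the number of sparse paving matroids}\label{sec:lower}

We use a version of R\"odl's nibble~\cite{Rodl} with equalising coin flips (see~\cite{MR}). The rounds are arranged so that the faces used in any one round are exactly independent when that round begins. Errors therefore do not accumulate.

\begin{lemma}\label{lem:lower}
If $r\le5\ln^2n$, then $\ln s(n,r)\ge(1-O(n^{-0.01}))\beta F$.
\end{lemma}
\begin{proof}
Let $\varepsilon=n^{-0.01}$, $T=\lfloor n^{1/3}\rfloor$, $T'=T-r+1$ and $b=\lfloor n/T\rfloor$. By~\eqref{eq:lambda}, $r\lambda\le1.02\ln n$. Fix disjoint $b$-sets $V_1,\dots,V_T\subseteq[n]$. We use only blocks and faces that lie in their union and meet each $V_i$ at most once. The \emph{type} of such a set is the set of indices $i$ for which it meets $V_i$.

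There is one round for each $\tau\in\binom{[T]}r$. The rounds are ordered by increasing $\sum_{i\in\tau}i$, with ties broken arbitrarily. Round $\tau$ involves the faces of the types $\tau-i$ for $i\in\tau$, so each face is involved in $T'$ rounds. If $i$ is the $k$th smallest element of $\tau$, then a face of type $\tau-i$ has been involved in $j(\tau,i)=i-k$ rounds before $\tau$. Put
\[
 q_j=1-\frac{\rho j}{T'},\qquad \eta_j=1-\frac{q_{j+1}}{q_j}=\frac\rho{T'q_j},\qquad P_\tau=\prod_{i\in\tau}q_{j(\tau,i)}.
\]
Since $q_j\ge\e^{-\lambda}\ge n^{-0.255}$, we have $\eta_j\le n^{-0.07}$.

Call $\tau$ \emph{good} if $P_\tau\ge n^{-0.6}$. The average of $1/q_j$ over $0\le j<T'$ is at most $\int_0^1(1-\rho t)^{-1}dt=\lambda/\rho\le\e^{\lambda/2}$. The numbers $j(\tau,i)$ determine $\tau$, and they are distinct for all but a fraction $O(r^2/T)$ of the types. The sum of $1/P_\tau$ over the types for which they are distinct is at most $(T'\e^{\lambda/2})^r/r!\le n^{0.51}\binom Tr$. So all but a fraction $O(n^{-0.09})$ of the types are good.

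\emph{The process.} All faces start \emph{alive}. In round $\tau$, a block of type $\tau$ is \emph{available} if all its faces are alive. A face of type $\tau-i$ is \emph{overloaded} if it lies in more than $bP_\tau/((1-\varepsilon)q_{j(\tau,i)})$ available blocks. An available block without overloaded faces is \emph{usable}. If $\tau$ is good, select each usable block independently with probability
\[
 \nu_\tau=\frac{(1-\varepsilon)\rho}{bT'P_\tau}\in[n^{-2},2n^{-0.4}].
\]
If $\tau$ is not good, select nothing.

Given the past, a face of type $\tau-i$ lies in a selected block with probability at most $\eta_{j(\tau,i)}$. Kill all faces of selected blocks. Then use an independent coin for each remaining face of type $\tau-i$, chosen so that every face of this type that began the round alive dies with conditional probability exactly $\eta_{j(\tau,i)}$. Let $I_\tau$ consist of the selected blocks that are adjacent to no other block selected in this round. The union $I$ of the sets $I_\tau$ is stable.

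\emph{Independence.} At the start of round $\tau$, the faces of the types $\tau-i$ are alive independently, with probabilities $q_{j(\tau,i)}$. To see this, note that an earlier round involves at most one of these $r$ types, since any two of them have union $\tau$. In that round the living faces of this one type die independently given the past, because no block contains two of them. They do so with a probability that does not depend on the past. Induction over the rounds proves the claim.

Let $\tau$ be good. A block of type $\tau$ is available with probability $P_\tau$. Given that it is available, the number of other available blocks through its face of type $\tau-i$ is binomial with parameters $b-1$ and $P_\tau/q_{j(\tau,i)}$. Since $bP_\tau\ge n^{0.06}$, Chebyshev's inequality shows that this face is overloaded with probability $O(n^{-0.04})$. So the expected number of usable blocks is at least $(1-\varepsilon)b^rP_\tau$.

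\emph{Entropy.} Condition on the past, and suppose there are $u$ usable blocks. The selected set has entropy $uh(\nu_\tau)$. A usable block is selected but left out of $I_\tau$ with probability at most $\nu_\tau rn^{-0.07}\le\varepsilon\nu_\tau$. The conditional entropy of $I_\tau$ is therefore at least
\[
 u\bigl(h(\nu_\tau)-h(\varepsilon\nu_\tau)\bigr)=(1-O(\varepsilon))\,u\nu_\tau\bigl(1+\ln(1/\nu_\tau)\bigr).
\]
We have $bT'=(1+O(\varepsilon))D$ and $\ln(D/\rho)=r\lambda$. The chain rule now gives
\[
 \ln s(n,r)\ge\Ent(I)\ge(1-O(\varepsilon))\frac{b^r\rho}D\sum_{\tau\text{ good}}(1+r\lambda+\ln P_\tau).
\]
For every type the summand lies between $1$ and $1+r\lambda$, so we may extend the sum to all types within the stated error. The average of $\ln P_\tau$ over all types is $\frac r{T'}\sum_{j<T'}\ln q_j\ge-r\psi(\rho)$. Also $\binom Trb^r\ge(1-O(\varepsilon))N$. Hence
\[
 \ln s(n,r)\ge(1-O(\varepsilon))\frac Fr\,\rho\bigl(1+r\lambda-r\psi(\rho)\bigr),
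\]
and this is $(1-O(\varepsilon))\beta F$ by~\eqref{eq:max}.
\end{proof}

\section{From matroids to stable sets}\label{sec:reduction}

Our upper bounds allow each face to pay for entropy $\alpha$. In this section we show that the part of a matroid that is not a stable set is paid for by faces that the stable set cannot use. We rely on the following description of matroids by erections.

\begin{lemma}[{\cite[Section~5.2]{PvdP17}}]\label{lem:antichain}
A matroid of rank $r$ on $[n]$ is determined by families $\cU_0,\dots,\cU_{r-1}$ of subsets of $[n]$ with the following properties. Each $U\in\cU_k$ has more than $k$ elements. For $U\in\cU_k$, let $\cA(U)$ consist of the singletons in $U$ if $k=0$, of all $k$-subsets of $U$ except the lexicographically first if $0<k<r-1$, and of all $k$-subsets of $U$ if $k=r-1$. Then the families $\cA(U)$ are pairwise disjoint, and their union is an antichain.
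\end{lemma}

\begin{lemma}\label{lem:reduction}
Let $r\le n^{2/3}$. There are a random variable $R$, a set $\Phi$ of faces determined by $R$, and a random stable set $I$ all of whose faces lie in $\Phi$, such that
\[
 \ln m(n,r)\le\alpha\,\E(F-|\Phi|)+\Ent(I\mid R)+O\left(n\ln n+Fn\,\e^{-n^{1/3}/5}+Fn^2\e^{-\alpha\binom{r+1}2}\right).
\]
Moreover, for each permutation $\sigma$ of $[n]$, the pairs $(R,\sigma I)$ and $(R,I)$ have the same law up to a bijective renaming of the values of $R$.
\end{lemma}
\begin{proof}
Choose $M$ uniformly among the matroids of rank $r$ on $[n]$, and take the families of Lemma~\ref{lem:antichain}. Split $\cU_{r-1}$ into the family $I_0$ of its members of size $r$ and the family $\cB$ of its larger members. Let $\cA'$ be the union of the $\cA(U)$ over $U\in\cU_0\cup\dots\cup\cU_{r-2}$. Let $\Phi_0$ be the set of faces that contain no member of $\cA'$ and lie in no member of $\cB$. By Lemma~\ref{lem:antichain}, $I_0$ is stable and its faces lie in $\Phi_0$. Furthermore, no face is excluded from $\Phi_0$ for both reasons, or by two members of $\cB$.

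The family $\cA'$, together with the faces that contain none of its members, is an antichain. By the LYM inequality, at least $F\sum_{A\in\cA'}\binom n{|A|}^{-1}$ faces contain a member of $\cA'$. If $U\in\cU_k$ has $k+j$ elements and $1\le k\le r-2$, then $|\cA(U)|\ge kj$ and $F/\binom nk\ge(n-k)/(k+1)$. So $U$ contributes at least $jn/3$ to this count. The same holds for $k=0$. A member of $\cB$ with $r+j$ elements contains $\binom{r+j}{r-1}\ge j\binom{r+1}2$ faces. This follows by induction on $j\ge1$, since $\binom{r+j}{r-2}\ge\binom{r+1}3\ge\binom{r+1}2$ for $r\ge4$.

Apply~\eqref{eq:family} with the weights $\alpha jn/3$ and $\alpha j\binom{r+1}2$, respectively. As $\binom n{k+j}\le Fn^{j-1}$ for $k\le r-2$, and $\binom n{r+j}\le Fn^{j+1}$, we obtain
\[
 \Ent(\cU_0,\dots,\cU_{r-2},\cB)\le\alpha\,\E(F-|\Phi_0|)+F\sum_{j\ge1}\left(n^j\e^{-\alpha jn/3}+n^{j+1}\e^{-\alpha j\binom{r+1}2}\right).
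\]
Each series is at most twice its first term, by $\alpha n/3\ge n^{1/3}/5$ and~\eqref{eq:alpha}.

Finally, let $\pi$ be an independent uniform permutation of $[n]$. Put $R=(\pi,\cU_0,\dots,\cU_{r-2},\cB)$, $\Phi=\pi\Phi_0$ and $I=\pi I_0$. Then $(R,I)$ determines $M$, and $\Ent(\pi)\le n\ln n$. The symmetry follows by replacing $\pi$ with $\sigma\pi$.
\end{proof}

\section{Encoding a stable set in two passes}\label{sec:encoding}

\subsection{The procedure}

Let $I$ be a random stable set and $Z$ a random variable. Suppose that $Z$ determines a family of \emph{eligible} blocks that contains $I$, and a set of \emph{hot} faces. An eligible block is \emph{heavy} if more than $3r/4$ of its faces are hot, and \emph{light} otherwise.

We bound $\Ent(I\mid Z)$ by exposing $I$ in a random order, in the spirit of~\cite{Rad,LL}. Give each element $a\in[n]$ a uniform random number $t_a\in[0,1]$, and toss a fair coin for each block. These choices are independent of each other and of $(Z,I)$. Order the eligible blocks $B$ by increasing $\sum_{a\in B}t_a$. A block is \emph{deferred} if it is heavy and its coin shows heads. An eligible block is \emph{open} if it is not adjacent to any earlier, non-deferred member of $I$. To \emph{query} a block is to ask whether it belongs to $I$.

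\begin{enumerate}
\item In the first pass, go through the eligible blocks in order, and query those that are open and not deferred.
\item In the second pass, go through the open deferred blocks in order, and query each of them unless one of its neighbours is already known to be in $I$.
\end{enumerate}

Every member of $I$ is queried, so the answers determine $I$. When the first pass reaches an open block $B$, we assign to it a \emph{prediction} $\nu_B\in(0,1)$. The prediction may depend on $Z$, the random numbers, the coins and the answers so far. A query of $B$ has \emph{cost} $-\ln\nu_B$ if $B\in I$, and $-\ln(1-\nu_B)$ otherwise. By Gibbs' inequality,
\begin{equation}\label{eq:cost}
 \Ent(I\mid Z)\le\E[\text{total cost of all queries}].
\end{equation}

Let $B\notin I$ be eligible, and let $d(B)$ be its number of neighbours in $I$. Write these neighbours as $B-a+w$. Since $I$ is stable, the elements $a$ are distinct, and so are the elements $w$. The block $B-a+w$ precedes $B$ exactly when $t_w<t_a$. For $a\in B$, let $\kappa_a$ be $1$ if $B-a$ lies in a light member of $I$, be $1/2$ if it lies in a heavy member, and be $0$ otherwise. Then
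\begin{equation}\label{eq:open}
 \P\bigl(B\text{ is open}\bigm|Z,I,(t_a)_{a\in B}\bigr)=\prod_{a\in B}(1-\kappa_at_a),
\end{equation}
and in particular
\begin{equation}\label{eq:open2}
 \P(B\text{ is open}\mid Z,I)\le(3/4)^{d(B)}.
\end{equation}

\subsection{Predictions for heavy blocks}

Fix $0<\nu\le1/2$. Initially all hot faces are \emph{unclaimed}. When the first pass reaches an open heavy block $B$, deferred or not, let $f_B$ be its number of unclaimed hot faces. If $f_B\ge r/2$, then $B$ is a \emph{candidate}: it claims these faces, and $\nu_B=1-\e^{-\alpha f_B}$. Otherwise $\nu_B=\nu$.

A candidate outside $I$ may claim faces that a member of $I$ needs later. The purpose of deferring is that such a candidate often escapes being queried. The next lemma shows that this saving covers the extra cost.

\begin{lemma}\label{lem:heavy}
Put $\omega=4\alpha+\frac4r\ln\frac1\nu$, and suppose that $L\ge1$ satisfies $\omega L\le\alpha r/8$. Let $W_1$ be the number of hot faces, $W_2$ the number of non-hot faces that lie in heavy members of $I$, and $W_3$ the number of open heavy blocks outside $I$. The expected total cost of the queries of heavy blocks is at most
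\[
 \E[\alpha W_1+4\alpha W_2+2\nu W_3]+\alpha r^2N(3/4)^L.
\]
\end{lemma}
\begin{proof}
A queried heavy block outside $I$ costs $\alpha f_B$ if it is a candidate, and at most $2\nu$ otherwise.

Let $B\in I$ be heavy. Let $c_B<r/4$ count its non-hot faces, and let $o_B$ count its faces that were claimed before its turn. Then $f_B=r-c_B-o_B$. The function $\chi(u)=-\ln(1-\e^{-u})-u$ vanishes at $\ln2$, and $-4\le\chi'(u)<0$ for $u\ge\frac12\ln2$. Since $\alpha r\ge\ln2$, the cost of $B$ when it is a candidate is
\[
 \alpha f_B+\chi(\alpha f_B)\le\alpha f_B+4\alpha(c_B+o_B).
\]
When $B$ is not a candidate, $o_B>r/4$, and its cost $\ln\frac1\nu$ is at most $\omega o_B$.

Each face counted by some $o_B$ was claimed by a candidate outside $I$ that is adjacent to $B$. So the total cost of the heavy blocks is at most
\begin{equation}\label{eq:heavy}
 \alpha\sum_{\substack{B\text{ a queried}\\\text{candidate}}}f_B\;+\;\omega\sum_{\substack{B\notin I\\\text{a candidate}}}d(B)\;+\;4\alpha W_2+2\nu W_3.
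\end{equation}

Call a candidate $B\notin I$ \emph{spoiled} if $d(B)\ge1$, and let $\mu$ be the expected number of spoiled candidates. By~\eqref{eq:open2}, the second term of~\eqref{eq:heavy} has expectation at most $\omega L\mu+\omega rN(3/4)^L$.

To bound the first term, fix a block $B$. Condition on $Z$, $I$, all the $t_a$, and the coins of the blocks before $B$. This determines $f_B$ and whether $B$ is a spoiled candidate. Suppose that it is, and let $B'\in I$ be a neighbour of $B$. If $B'$ precedes $B$, then $B'$ is deferred, because $B$ is open. In that case $B$ is not queried if its own coin shows heads. If $B'$ follows $B$, then $B$ is not queried if its coin shows heads and the coin of $B'$ shows tails. So $B$ escapes being queried with conditional probability at least $1/4$.

The numbers $f_B$ sum to at most $W_1$ over all candidates, and each of them is at least $r/2$. Hence the first term of~\eqref{eq:heavy} has expectation at most $\alpha\,\E W_1-\alpha r\mu/8$. The lemma follows from $\omega\le\omega L\le\alpha r/8$.
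\end{proof}

\subsection{The Johnson bound}

\thmjohnson*
\begin{proof}
Here $\alpha=(\ln2)/r$. Suppose first that $r\le n^{2/3}$. Take $R,\Phi,I$ from Lemma~\ref{lem:reduction}, and let $Z=R$. Declare the faces in $\Phi$ hot, and declare a block eligible if all its faces lie in $\Phi$. Then there are no light blocks, $W_1=|\Phi|$, $W_2=0$ and $W_3\le N$.

Take $L=\sqrt r/10$ and $\nu=\e^{-L}$. Then $\omega L=0.04+o(1)<(\ln2)/8$, so Lemma~\ref{lem:heavy} applies. With~\eqref{eq:cost} and Lemma~\ref{lem:reduction}, and since $\frac1{10}\ln\frac43>\frac1{35}$, it gives
\begin{equation}\label{eq:johnson}
 \log m(n,r)\le\frac Fr+O\left(Fn^2\e^{-\sqrt r/35}\right)\le\left(1+\e^{-\sqrt r/50}\right)\frac ND.
\end{equation}
The last step uses $\sqrt r\ge1000\ln n$.

Now let $r>n^{2/3}$. Put $r'=\lfloor(n/2)^{2/3}\rfloor$ and $n'=n-r+r'$. The contraction inequality of Bansal, Pendavingh and van der Pol~\cite[Lemma~2]{BPvdP14} states that
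\[
 \frac{\log(m(n,r)+1)}{\binom nr}\le\frac{\log(m(n',r')+1)}{\binom{n'}{r'}}.
\]
Since $n'-r'+1=D$, applying~\eqref{eq:johnson} to $(n',r')$ bounds the right side by $(1+2\e^{-\sqrt{r'}/50})/D$. This is at most $(1+\e^{-n^{1/3}/100})/D$.

For the last statement, \eqref{eq:GS} gives $\log s(n+2,r)\ge\frac{n+1}{n+2-r}\cdot\frac ND\ge(1+\frac1n)\frac ND$.
\end{proof}

\section{An upper bound in small rank}\label{sec:small}

In this section $\theta=10^{-10}$. We prove the following bound.

\begin{lemma}\label{lem:upper}
If $r\le n^{2/3}$, then $\ln m(n,r)\le\alpha F+O(Fn^{-\theta}\ln n)$.
\end{lemma}

Take $R,\Phi,I$ from Lemma~\ref{lem:reduction}. By~\eqref{eq:alpha}, the error term in that lemma is $O(Fn^{-0.4})$. So it suffices to show that
\begin{equation}\label{eq:goal}
 \Ent(I\mid R)\le\alpha\,\E|\Phi|+O(Fn^{-\theta}\ln n).
\end{equation}

\subsection{Making the faces of a block nearly independent}

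For a face $S$, let $Y_S$ be the element $w$ with $S+w\in I$, or a dummy symbol if there is none. For $a\in[n]$, let $I_a$ be the set of members of $I$ that contain $a$. The next lemma adapts the pinning lemma of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}.

\begin{lemma}\label{lem:pinning}
There is an integer $0\le k\le n^{1-\theta}$ for which $Z=(R,I_1,\dots,I_k)$ has the following properties. For a block $B$ disjoint from $[k]$, let $P_B$ be the conditional law of $(Y_{B-a})_{a\in B}$ given $Z$, and let $Q_B$ be the product of its marginals. Then
\[
 \Ent(Z\mid R)=O(Fn^{-\theta}\ln n)\qquad\text{and}\qquad\sum_{B\cap[k]=\emptyset}\E\,\KL(P_B\|Q_B)\le Fn^\theta\ln n.
\]
\end{lemma}
\begin{proof}
Let $K=\lceil n^{1-\theta}\rceil$, and fix a face $S$ disjoint from $[K]$. The entropies $\Ent(Y_S\mid R,I_1,\dots,I_k)$ lie in $[0,\ln n]$ and do not increase with $k$. So for some $k<K$, the drop from $k$ to $k+1$ is at most $(\ln n)/K$. By the symmetry in Lemma~\ref{lem:reduction},
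\[
 \Ent(Y_{B-a}\mid Z)-\Ent(Y_{B-a}\mid Z,I_a)\le\frac{\ln n}K
\]
for every block $B$ disjoint from $[k]$ and every $a\in B$. The faces of $B$ other than $B-a$ contain $a$, so their variables are determined by $I_a$. The chain rule gives
\[
 \E\,\KL(P_B\|Q_B)=\sum_{a\in B}\Ent(Y_{B-a}\mid Z)-\Ent\bigl((Y_{B-a})_{a\in B}\bigm|Z\bigr)\le\frac{r\ln n}K.
\]
The second claim follows, as $rN\le nF$. For the first claim, at most $krN/n$ blocks meet $[k]$. By symmetry each lies in $I$ with probability at most $1/D$. Hence $\Ent(Z\mid R)\le(krN/n)h(1/D)$.
\end{proof}

\subsection{Predictions for light blocks}

Fix $k$ and $Z$ as in Lemma~\ref{lem:pinning}, and let $I'$ be the set of members of $I$ disjoint from $[k]$. We apply the procedure of Section~\ref{sec:encoding} to $I'$, with $\nu=n^{-3\theta}$. A block is eligible if it is disjoint from $[k]$ and all its faces lie in $\Phi$.

For $S\in\Phi$, let $x_S$ be the conditional probability given $Z$ that $S$ lies in a member of $I'$. We define the hot faces and a number $\gamma$ in two cases.
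\begin{itemize}
\item If $\lambda\le1/1000$, then $S\in\Phi$ is hot when $x_S\ge20\lambda$, and $\gamma=\lambda/60$.
\item If $\lambda>1/1000$, then no face is hot, and $\gamma=\lambda/3000$.
\end{itemize}
The faces in $\Phi$ that are not hot are \emph{cold}. A light block has at least $r/4$ cold faces.

Write $x_S=x_S'+x_S''$, where the two terms are the conditional probabilities that $S$ lies in a light and in a heavy member of $I'$. Put $y_S=x_S'+x_S''/2$. Each $\kappa_a$ in~\eqref{eq:open} is a function of $Z$ and $Y_{B-a}$, and we define it by the same rule when $B\in I'$. Then $\E[\kappa_a\mid Z]=y_{B-a}$.

For a cold face $S$, let $z_S$ be the largest $z\in[0,y_S]$ with $\psi(z)\le\lambda-\gamma$, and put $g_S=\lambda-\psi(z_S)\ge\gamma$. The prediction for a light block $B$ is
\[
 \nu_B=\min\Biggl\{\nu,\ \prod_{a\in B:\ B-a\text{ cold}}\frac{\e^{-\lambda}}{1-z_{B-a}t_a}\Biggr\}.
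\]

\begin{lemma}\label{lem:absent}
The expected total cost of the light blocks outside $I'$ is at most $\E\sum_{S\text{ cold}}\rho/r+O(Fn^{-\theta}\ln n)$. Also, $\E W_3=O(Fn^\theta\ln n)$.
\end{lemma}
\begin{proof}
Condition on $Z$, and let $B$ be light. We have $-\ln(1-\nu_B)\le(1+\nu)\nu_B$. By~\eqref{eq:open}, the expected cost of $B$ on the event $B\notin I'$ is at most $(1+\nu)\E_{P_B}\varphi_B$, where
\[
 \varphi_B=\int_{[0,1]^B}\nu_B\prod_{a\in B}(1-\kappa_at_a)\,dt\in[0,\nu].
\]
Under $Q_B$ the $\kappa_a$ are independent. For a cold face $z_S\le y_S$, and for a hot face $1-y_S/2\le\e^{-5\lambda}$. Put $w_S=\e^{-\lambda}$ for cold faces and $w_S=\e^{-5\lambda}$ for hot faces. Then, by the inequality of arithmetic and geometric means,
\[
 \E_{Q_B}\varphi_B\le\prod_{a\in B}w_{B-a}\le\frac1r\sum_{a\in B}w_{B-a}^r.
\]
Sum this over the light blocks. Each face lies in $D$ blocks, so a cold face contributes at most $D\e^{-r\lambda}/r=\rho/r$, and a hot face at most $n^{-3}$. Now apply Lemma~\ref{lem:transfer} with $\varepsilon=n^{-\theta}$, and average over $Z$. By Lemma~\ref{lem:pinning}, the relative entropy terms add at most $\nu n^\theta\cdot Fn^\theta\ln n=Fn^{-\theta}\ln n$. This proves the first claim.

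For a heavy block $B$, take $\varphi_B=\prod_{a\in B}(1-\kappa_a/2)\in[0,1]$ instead. Then $\E_{Q_B}\varphi_B\le\e^{-15r\lambda/4}\le n^{-3}$. Lemma~\ref{lem:transfer} with $\varepsilon=1$ gives $\E W_3\le2Nn^{-3}+Fn^\theta\ln n$.
\end{proof}

\begin{lemma}\label{lem:present}
The expected total cost of the light members of $I'$ is at most $\E\sum_{S\text{ cold}}x_S'g_S+O(Fn^{-\theta})$.
\end{lemma}
\begin{proof}
Condition on $Z$ and $I'$. A light block $B\in I'$ costs $\max\{3\theta\ln n,G\}$, where
\[
 G=\sum_{a\in B:\ B-a\text{ cold}}\bigl(\lambda+\ln(1-z_{B-a}t_a)\bigr).
\]
The mean of $G$ is the sum of $g_S$ over the cold faces of $B$. Since $|I'|\le F$, it remains to show that $\E(3\theta\ln n-G)_+=O(n^{-\theta})$.

Let $z=z_{B-a}$ and $X=-\ln(1-zt_a)$. By convexity, $0\le X\le-z\ln(1-t_a)$. Also $z^2\le z\le2\psi(z)\le2\lambda$. With $\xi=10^{-5}$ we obtain
\[
 \E\e^{\xi X}\le1+\xi\psi(z)+\frac{\xi^2z^2}2\int_0^\infty u^2\e^{-u/2}\,du\le\exp\bigl(\xi\psi(z)+16\xi^2\lambda\bigr).
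\]
As $\lambda-\psi(z)\ge\lambda/3000$ and $16\xi<1/6000$, it follows that $\E\e^{-\xi(\lambda-X)}\le\e^{-\xi\lambda/6000}$. There are at least $r/4$ independent terms in $G$. So $\E\e^{-\xi G}\le n^{-\xi/25000}=n^{-4\theta}$ by~\eqref{eq:lambda}. Finally,
\[
 \E(3\theta\ln n-G)_+\le\xi^{-1}n^{3\theta\xi}\,\E\e^{-\xi G}=O(n^{-\theta}).\qedhere
\]
\end{proof}

\subsection{Adding up the costs}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Heavy blocks exist only if $\lambda\le1/1000$. In that case~\eqref{eq:lambda} and~\eqref{eq:rho} give $r\ge990\ln n$ and $\alpha r^2\ge\frac14\ln^2n$. With $L=10\ln n$ we have
\[
 \omega L=40\alpha\ln n+\frac{120\,\theta\ln^2n}r\le\frac{\alpha r}8.
\]
So Lemma~\ref{lem:heavy} applies, and its last term is $O(F/n)$. In either case, \eqref{eq:cost} and Lemmas~\ref{lem:absent} and~\ref{lem:present} now give
\begin{equation}\label{eq:total}
 \Ent(I'\mid Z)\le\E\Biggl[\sum_{S\text{ hot}}\alpha+\sum_{S\text{ cold}}\Bigl(\frac\rho r+x_S'g_S+4\alpha x_S''\Bigr)\Biggr]+O(Fn^{-\theta}\ln n).
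\end{equation}

We show that each cold face $S$ contributes at most $\beta\le\alpha$. If $x_S''>0$, then $\lambda\le1/1000$, and $8\alpha\le4\lambda^2+8/r\le\lambda/60\le g_S$. So in all cases $x_S'g_S+4\alpha x_S''\le y_Sg_S$.

If $z_S=y_S$, then $y_Sg_S\le\lambda-\rho$ by~\eqref{eq:max}. Otherwise $g_S=\gamma$. When $\lambda\le1/1000$, we have $y_S<20\lambda$, so $y_S\gamma\le\lambda^2/3$. When $\lambda>1/1000$, we have $y_S\gamma\le\lambda/3000$. Each of these bounds is at most $\lambda^2/(2+\lambda)\le\lambda-\rho$ in its own case.

The expectation in~\eqref{eq:total} is therefore at most $\alpha\,\E|\Phi|$. Since $\Ent(I\mid R)\le\Ent(Z\mid R)+\Ent(I'\mid Z)$, Lemma~\ref{lem:pinning} gives~\eqref{eq:goal}.
\end{proof}

\thmformula*
\begin{proof}
If $\alpha=(\ln2)/r$, the lower bound follows from~\eqref{eq:GS}. Otherwise $\alpha=\beta$ and $r\le5\ln^2n$, and it follows from Lemma~\ref{lem:lower}. For $r\le10^6\ln^2n$, Lemma~\ref{lem:upper} gives the upper bound with relative error $O(n^{-\theta}\ln^3n)$, because $\alpha\ge(\ln2)/r$. For larger $r$, Theorem~\ref{thm:johnson} gives it with relative error at most $n^{-10}$.
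\end{proof}

\section{A direct comparison in large rank}\label{sec:large}

When $r$ is close to linear in $n$, the bounds of Theorem~\ref{thm:formula} are too far apart. Here we follow the encoding of~\cite{BPvdP15,PvdP15}, which rests on the procedure of Kleitman and Winston~\cite{KW}. Those papers record flats as arbitrary subsets of $[n]$, which is efficient for $r$ near $n/2$. We use a cheaper description of flats.

Recall the local structure at a non-basis $X$ \cite[Section~2.4]{PvdP15}. If $X$ has rank at most $r-2$, then no neighbour of $X$ is a basis. If $X$ has rank $r-1$, then it contains a unique circuit $C(X)$ and avoids a unique cocircuit $C^*(X)=[n]\setminus\cl(X)$. In that case $X-a+w$ is a basis exactly when $a\in C(X)$ and $w\in C^*(X)$.

\begin{lemma}\label{lem:bases}
A matroid of nullity $k$ with no circuit of size at most $\ell$ has at least $\binom{k+\ell}\ell$ bases.
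\end{lemma}
\begin{proof}
This is clear if $k=0$ or $\ell=0$. Otherwise choose an element of a circuit. It is neither a loop nor a coloop. Deleting it gives a matroid that satisfies the hypothesis for $(k-1,\ell)$, and contracting it gives one that satisfies it for $(k,\ell-1)$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:compare}
If $r\ge\ln^2n$, then $\ln m(n,r)\le\ln s(n,r)+O(F\ln^3n/r^2)$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor r/2\rfloor$, and call a circuit or cocircuit \emph{small} if it has at most $\ell$ elements. We describe a matroid $M$ by one stable set and $O(F\ln^3n/r^2)$ further bits.

\emph{Step 1.} Record all small circuits and cocircuits. This takes $O(r\binom n\ell)$ bits. In the product $\binom n\ell/N=\prod_{i=\ell+1}^r\frac i{n-i+1}$, all factors are at most $1$, and those with $i\le3r/4$ are at most $3/5$. So the number of bits is $O(F/r^2)$.

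Call a hyperplane of $M$ or of $M^*$ \emph{large} if it has at least $n^6$ bases. Distinct hyperplanes of a matroid have no common basis, so there are at most $(F+\binom n{r+1})/n^6=O(F/n^4)$ large hyperplanes. List them, using $O(F/n^3)$ bits.

\emph{Step 2.} Start with $A$ equal to the set of all blocks and with $\cS=\emptyset$. While the graph induced on $A$ has a vertex of degree at least $\ell$, let $X$ be its lexicographically first vertex of maximum degree. If $X$ is a basis, remove it from $A$. Otherwise add $X$ to $\cS$, and remove $X$ and its neighbours from $A$. The final set $\cS$ determines the whole run.

By convexity, applied to the numbers of members of $A$ through each face, the average degree in $A$ is at least $r^2|A|/F-r$. So while $|A|\ge2F/r$, each addition to $\cS$ removes a fraction at least $r^2/(2F)$ of $A$. After that, each addition removes at least $r/2$ blocks. Hence $|\cS|=O(F\ln n/r^2)$. As $\sum_{i\le j}\binom Ni\le(\e N/j)^j$, we can record $\cS$ with $O(F\ln^2n/r^2)$ bits.

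\emph{Step 3.} For each $X\in\cS$, record whether it has rank $r-1$. If it does, we describe $\cl(X)$ with $O(\ln^2n)$ bits, as follows. If $\cl(X)$ is large, we say so; it is then the unique listed hyperplane of $M$ that contains $X$.

Otherwise choose an independent face $S\subset X$, and a maximal set $U$ with $S\subseteq U\subseteq\cl(X)$ that contains no small circuit. The restriction $M|U$ has nullity $k=|U\setminus S|$. By Lemma~\ref{lem:bases}, $2^{\min\{k,\ell\}}\le\binom{k+\ell}\ell<n^6$, so $k=O(\ln n)$. Thus $O(\ln^2n)$ bits describe $U$ given $X$. By maximality, $\cl(X)$ consists of $U$ and the elements $w$ for which $U+w$ contains a small circuit. So $U$ determines $\cl(X)$, and hence $C^*(X)$.

The same argument, applied to $M^*$ and $[n]\setminus X$, describes $C(X)$. This step takes $O(F\ln^3n/r^2)$ bits in total. We now know which blocks outside the final set $A$ are bases.

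\emph{Step 4.} A block that contains a small circuit or avoids a small cocircuit is known to be a non-basis. Among the other non-bases in $A$, choose a maximal stable set $\cT$, and record it. There are at most $s(n,r)$ possibilities.

Let $X\in\cT$. Fewer than $\ell$ of its neighbours lie in $A$. Consider the pairs $(a,w)$ for which $X-a+w$ is a basis outside $A$. If $X$ has rank $r-1$, then $C(X)$ and $C^*(X)$ both have more than $\ell$ elements. So they are exactly the sets of first and of second coordinates of these pairs. If $X$ has smaller rank, there are no such pairs. In both cases we can tell which neighbours of $X$ are bases. By maximality of $\cT$, every block of $A$ not yet accounted for is a basis. So $M$ is determined.
\end{proof}

\thmmain*
\begin{proof}
The first two inequalities are trivial. Both $m(n,r)$ and $s(n,r)$ are unchanged when $r$ is replaced by $n-r$, so we may assume that $r\le n/2$. For $r\le\sqrt n$, use Theorem~\ref{thm:formula} and decrease $c$. For $r>\sqrt n$, we have $\ln s(n,r)\ge F\ln2/(2r)$ by~\eqref{eq:GS}. Lemma~\ref{lem:compare} then gives $\ln m(n,r)\le(1+O(n^{-1/2}\ln^3n))\ln s(n,r)$.
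\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{The best exponent}

Our constant $c$ is very small, and we have not determined the best one. The loss occurs in ranks $O(\ln^2n)$. For $10^6\ln^2n\le r\le n/2$, Theorem~\ref{thm:johnson}, Lemma~\ref{lem:compare} and~\eqref{eq:GS} give
\[
 \frac{\log m(n,r)}{\log s(n,r)}=1+O\left(\min\left\{\frac rn,\frac{\ln^3n}r\right\}\right)=1+O\left(n^{-1/2}\ln^{3/2}n\right).
\]
We expect that Theorem~\ref{thm:main} holds with $c=1/2$, and that the worst case is rank 4, where hyperplanes with five elements make the main difference.

\subsection{Linear rank}

When $r/n$ is bounded away from $0$ and $1$, Theorem~\ref{thm:main} shows that the two logarithms agree without finding their common value. The bounds~\eqref{eq:GS} and Theorem~\ref{thm:johnson} differ by a factor of about $1-r/n$. This is the same gap as that between the Graham--Sloane and Johnson bounds for constant weight codes of distance 4. Our results also concern logarithms only, and they do not settle the conjecture that almost all matroids are sparse paving.

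\end{document}
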